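\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hO}{\widehat{O}}
\newcommand{\Eerr}{E_{\mathrm{err}}}
\DeclareMathOperator{\MM}{MM}
\DeclareMathOperator{\MinMax}{MinMax}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\dep}{depth}

\title{On the Cost of Prediction Errors in Dynamic Graph Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dynamic graph algorithms that are given an imperfect prediction of their update sequence. We improve the dependence on the prediction error $\eta$ in the two main results of van den Brand, Forster, Nazari, and Polak (SODA 2024).

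For incremental and decremental transitive closure and approximate APSP, their algorithms spend $\tO(q\eta^2)$ time on $q$ queries. We reduce this to $\tO(q+\min\{q\eta^2,n^2\eta\})$, keep their preprocessing, update and worst-case query bounds, and allow edge weights. Alternatively, we obtain constant query time with $\tO(n^2\eta)$ total update time. Under the OMv Hypothesis our bound is optimal in the whole range, that is, for every polynomial number of queries and every polynomial error $\eta\le n$.

For fully dynamic triangle detection, cycle detection, maximum matching size and related problems under vertex updates, their update time is $O(n^{\omega-1}+n\eta)$. When the errors are bounded by $\eta\le n/2$, we obtain worst-case time essentially $n^{\omega-1}+\eta^{1.31}$. Thus update time $n^{1.25}$ tolerates errors up to $n^{0.954}$ instead of $n^{0.25}$. For the underlying determinant problem we prove, unconditionally, that the best exponent of $\eta$ is the update exponent of ordinary dynamic determinant with entry updates.
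\end{abstract}

\section{Introduction}

A dynamic algorithm that knows its updates in advance can be much faster than one that learns them one at a time. Van den Brand, Forster, Nazari, and Polak~\cite{BFNP24} showed that much of this advantage survives when the algorithm only has an imperfect prediction of the updates. The running time is then the offline time plus a penalty that grows with the prediction error. This paper is about the penalty.

\begin{center}
\it How much does a prediction error have to cost?
\end{center}

\paragraph{Known Upper and Lower Bounds.}
For partially dynamic transitive closure and approximate all-pairs shortest paths (APSP), the algorithms of~\cite{BFNP24} take $\tO(1)$ time per update and $\tO(\eta^2)$ time per query. Under the Online Matrix-Vector Multiplication (OMv) Hypothesis~\cite{HKNS15}, one cannot have update time $\eta^{1-\varepsilon}$ together with query time $\eta^{2-\varepsilon}$~\cite{BFNP24,HSSY24}. The hard instances have few queries, however, and they do not show that every query in a long sequence is this expensive. With $n^2$ queries, the known upper bound is cubic already at $\eta=\sqrt n$, and cubic time is achievable without any prediction.

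For fully dynamic problems with vertex updates, the penalty in~\cite{BFNP24} is $O(n\eta)$ per update. At $\eta=n$ this is the quadratic cost of an update that was not predicted at all. It leaves open whether an update that was announced correctly, and merely arrives early, must be so expensive.

\paragraph{Warm-up: Incremental Transitive Closure.}
Suppose that edges are inserted in an order that differs from the predicted one by at most $\eta_\infty$ positions per edge. Let $B[u,v]$ be the time at which $u$ first reaches $v$ in the predicted sequence. As noted in~\cite{BFNP24}, computing $B$ is an all-pairs bottleneck paths problem.

\begin{observation}\label{obs:warm}
Given $B$, the transitive closure can be maintained explicitly in total time $O(n^2(\eta_\infty+1))$.
\end{observation}

\begin{proof}
The time at which $u$ first reaches $v$ is a minimum of maxima of insertion times, so it is within $\eta_\infty$ of $B[u,v]$. Bucket the pairs by $B$. When the $i$-th edge $(a,b)$ arrives, inspect the pairs with $|B[u,v]-i|\le\eta_\infty$, and mark $(u,v)$ as connected if $u$ already reaches $a$ and $b$ already reaches $v$. Each pair is inspected at most $2\eta_\infty+1$ times.
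\end{proof}

\subsection{Our Results}

Our results fall into two groups, summarized in Table~\ref{tab:results}.

\paragraph{Partially Dynamic Graph Problems.}
The algorithm receives a predicted order of all edge insertions, or of all edge deletions. The actual updates are a permutation of this sequence. We use the error measure of~\cite{BFNP24}. At any moment, take the longest prefix of the prediction whose edges are all present (the longest such suffix in the decremental case), and count the other present edges. Let $\eta$ be the maximum of this count over time, or $1$ if the maximum is zero. Then $\eta\le\max\{1,\eta_\infty\}$. We write $\MinMax(n)=O(n^{(3+\omega)/2})$ for the deterministic time to compute an $n\times n$ $(\min,\max)$-product~\cite{DP09}.

\begin{theorem}\label{thm:partial}
Let $\bar\eta=\min\{\eta,n\}$. Incremental and decremental transitive closure, and incremental and decremental $(1+\epsilon)$-approximate APSP in directed graphs with lengths in $\{1,\dots,W\}$, have deterministic algorithms with $\tO(\MinMax(n))$ preprocessing time and either of the following guarantees.
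\begin{enumerate}[label=(\alph*),noitemsep]
\item Each query takes $O(1)$ time, and all updates together take $\tO(n^2\bar\eta)$ time.
\item Each update takes $O(\log n)$ time, each query takes $\tO(\bar\eta^2)$ time, and any $q$ queries together take $\tO(q+\min\{q\bar\eta^2,\,n^2\bar\eta\})$ time.
\end{enumerate}
The algorithms do not need to know $\eta$.
\end{theorem}

Part~(b) retains every bound of \cite[Theorem~1.2]{BFNP24}, up to logarithmic factors. With $n^2$ queries, the total time is now truly subcubic for all $\eta\le n^{1-\Omega(1)}$. On dense graphs, part~(a) gives amortized update time $\tO(\eta)$ with constant query time. The next theorem shows that the total time in~(b) is optimal for all choices of the parameters.

\begin{theorem}\label{thm:lower}
Fix $0<\alpha\le1$, $\beta>0$ and $\varepsilon>0$, and put $\eta=n^\alpha$ and $q=n^\beta$. Assume the OMv Hypothesis. Then no algorithm for incremental or decremental transitive closure with predictions, after polynomial preprocessing, handles every instance with $\eta_\infty\le\eta$ and at most $q$ queries in total time $O(\min\{q\eta^2,n^2\eta\}/n^{\varepsilon})$.
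\end{theorem}

\paragraph{Fully Dynamic Graph Problems with Predicted Vertex Updates.}
A vertex update is a list of insertions and deletions of edges incident to one vertex, its \emph{center}. As in~\cite{BFNP24}, announced updates wait in a queue that always has at least $n$ entries, and new ones are appended at the end. The $i$-th update to be performed is taken from position $\eta_i$ of the queue, so $\eta_i=1$ under perfect predictions. An unpredicted update is appended and then performed at once.

Our bounds involve the two exponents of dynamic matrix inverse from~\cite{BNS19}:
\begin{align*}
\mu&=\min_{0\le s\le t\le1}\max\{s+t,\ \omega(1,s,t)-s,\ \omega(1,1,t)-t\},\\
\gamma&=\min\{t\ge0:\omega(1,1,t)\le1+2t\}.
\end{align*}
The recent bounds on matrix multiplication give $\omega\le9/4$~\cite{Ope26}, and $\mu<1.31$ and $\gamma=1/2$~\cite{Uzn26}. We use them only for numerical values; the older bounds give $\mu<1.407$ and $\gamma<0.53$. The notation $\hO$ hides a factor $n^\xi$ for an arbitrarily small constant $\xi>0$.

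\begin{theorem}\label{thm:fully}
Choose a tolerance $1\le w\le n/2$. There are randomized algorithms with $\hO(n^\omega)$ preprocessing time and the following worst-case times for the $i$-th vertex update.
\begin{enumerate}[label=(\alph*)]
\item For triangle detection, $st$-reachability, directed cycle detection, maximum matching size, and the number of vertex-disjoint $st$-paths,\footnote{For the last problem, $s$ and $t$ may not be centers of updates. The reduction to matching, which~\cite{BFNP24} also uses, needs this.} the time is $\hO(n^{\omega-1}+w^\mu)$ if $\eta_i\le w$, and $\hO(n^{\omega-1}+\min\{\eta_i,n\}^2)$ otherwise.
\item For single-source reachability and strong connectivity, the time is $\hO(n^{\omega-1}+nw^\gamma)$ if $\eta_i\le w$, and $\hO(n^{\omega-1}+n\min\{\eta_i,n\})$ otherwise.
\end{enumerate}
\end{theorem}

The previous bound was $O(n^{\omega-1}+n\min\{\eta_i,n\})$ \cite[Theorem~1.4]{BFNP24}. If nothing is known about the errors, take $w$ as large as possible while $n^{\omega-1}$ remains the dominant term. Then no update is slower than before, up to the factor $n^\xi$. Numerically, part~(a) handles every update with $\eta_i\le n^{0.954}$ in time $\hO(n^{1.25})$, where the previous bound needs $\eta_i\le n^{0.25}$.

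If all errors are at most $\eta\le n/2$, then $w=\eta$ gives update time $\hO(n^{\omega-1}+\eta^\mu)$ in part~(a). When $\eta$ is unknown, we double $w$ and restart as needed. This happens $O(\log n)$ times, so $n$ updates take $\hO(n^\omega+n\eta^\mu)$ time in total.

For the algebraic problem behind part~(a), we characterize the best possible exponent of the error.

\begin{theorem}\label{thm:equiv}
For every $c\ge\omega-1$, the following are equivalent over prime fields of polynomial size.
\begin{enumerate}[label=(\roman*)]
\item The determinant of an $n\times n$ matrix can be maintained under entry updates, without predictions, with $\hO(n^{c+1})$ preprocessing time and $\hO(n^c)$ worst-case update time.
\item For every $w\le n/2$, it can be maintained under queued rank-1 updates whose errors are at most $w$, with $\hO(n^{c+1})$ preprocessing time and $\hO(n^{\omega-1}+w^c)$ worst-case time per operation.
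\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering
\caption{Comparison with~\cite{BFNP24}, for errors bounded by $\eta\le n/2$. Factors hidden by $\tO$ and $\hO$ are omitted.}
\label{tab:results}
\medskip
\small
\begin{tabular}{lll}
\toprule
 & \cite{BFNP24} & This paper\\
\midrule
Transitive closure, approximate APSP ($q$ queries) & $q\eta^2$ & $q+\min\{q\eta^2,n^2\eta\}$\\
Triangles, cycles, matching, disjoint paths (per update) & $n^{\omega-1}+n\eta$ & $n^{\omega-1}+\eta^{1.31}$\\
Single-source reachability, strong connectivity (per update) & $n^{\omega-1}+n\eta$ & $n^{\omega-1}+n\sqrt\eta$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Further Discussion}

\paragraph{Robustness.}
Theorem~\ref{thm:partial} never needs more than $\tO(q+n^3)$ total time, and Theorem~\ref{thm:fully} never needs more than $\hO(n^2)$ time per update. So bad predictions lead back to the classic bounds for dense graphs.

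\paragraph{What Remains Open.}
The error measure in Theorem~\ref{thm:partial} is one-sided. An edge inserted far too early adds at most one to $\eta$, but an edge inserted far too late can make $\eta$ large. We do not know whether the same bounds hold for a measure that forgives both.

We do not obtain worst-case time $\hO(n^{\omega-1}+\eta_i^\mu)$ for all values of $\eta_i$ simultaneously: an update beyond the tolerance pays $\eta_i^2$. Also, Theorem~\ref{thm:equiv} concerns the determinant, and it is not a lower bound for the individual graph problems. We do not address the third model of~\cite{BFNP24}, in which only deletion times are predicted.

\subsection{Related Work}

Besides~\cite{BFNP24}, the closest work is that of Henzinger, Saha, Seybold, and Ye~\cite{HSSY24}. With polynomial preprocessing and delay $d$, they obtain constant update time and $O(d^2)$ query time for transitive closure and APSP. They reach the opposite end of the tradeoff, with $O(d)$ update time and constant query time, for counting triangles through a fixed vertex and for Erickson's problem. Liu and Srinivas~\cite{LS24} give general transformations from offline and partially dynamic algorithms to algorithms with predictions.

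McCauley et al.~\cite{MMNNS25} maintain incremental approximate single-source distances in $\tO(m\eta)$ total time, for a different error measure, and extend their techniques to all pairs. Running their algorithm from every source is not subcubic on dense graphs. Incremental strongly connected components with predictions are studied in~\cite{DMN26}.

The evidence in~\cite{BNS19} for the optimality of $\mu$ rests on hinted OMv conjectures. These have since been refuted in some parameter ranges~\cite{AV26}. We therefore state Theorem~\ref{thm:equiv} as an unconditional equivalence, so that any progress on dynamic determinant carries over. Likewise, Theorem~\ref{thm:partial} uses the $(\min,\max)$-product as a black box and benefits from faster algorithms for it, such as the one announced in~\cite{MM26}.

\subsection{Notation}

We write $\MM(a,b,c)$ for the time to multiply an $a\times b$ matrix by a $b\times c$ matrix, and $\omega(a,b,c)$ for the exponent of $\MM(n^a,n^b,n^c)$. This exponent is symmetric in its arguments, and $\omega=\omega(1,1,1)$. Exponents refer to characteristic zero. We compute in $\F=\F_p$ for a sufficiently large prime $p=n^{\Theta(1)}$, where any fixed rational bilinear algorithm remains valid. Inverses, determinants and ranks take $\hO(n^\omega)$ time.

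The notation $\tO$ hides factors polynomial in $\log(nW)$ and $1/\epsilon$, where $0<\epsilon\le1$. Randomized algorithms are correct with high probability on every fixed sequence of polynomially many operations. Graphs have no loops, and they are directed except in the matching problem.

\section{Technical Overview}

\subsection{Partially Dynamic Algorithms (Section~\ref{sec:partial})}

In the predicted sequence, the rounded distance of a pair changes only $\tO(1)$ times. We call these times the \emph{breakpoints} of the pair. As in Observation~\ref{obs:warm}, a pair needs attention only near a breakpoint. We assign a dyadic interval to each out-of-order edge, and let a pair watch the edge if this interval contains one of its breakpoints. Each interval is assigned to at most $\eta$ edges during the entire run. Hence a pair watches $\tO(\eta)$ edges in total.

We estimate distances by splitting paths at watched edges. Rounded monotone estimates change rarely, an idea that is standard in partially dynamic shortest paths (see, e.g.,~\cite{KL20}). Each rounding loses accuracy, so the recursion must be shallow. We split at the middle one among the edges with the largest interval, which gives depth $O(\log^2n)$.

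For the lower bound, we use $\Theta(n/\eta)$ copies of the gadget from~\cite{BFNP24} and reuse each of them $n^{1-o(1)}$ times. Edges left over from earlier rounds must not connect later query pairs. The construction of Ruzsa and Szemer\'edi~\cite{RS78} from progression-free sets~\cite{Beh46} guarantees this.

\subsection{Dynamic Matrix Inverse with Predictions (Section~\ref{sec:matrix})}

The algorithms of~\cite{SM10,BNS19,BFNP24} use nested windows of future updates, and keep $r$ full rows of an inverse for a window of length $r$. Adding a missing row costs $nr$. For determinant and rank, the $r\times r$ matrix of values $v_i^\top M^{-1}u_j$ inside the window is enough, and adding an index to it costs $r^2$. Shrinking an instance to the elements that are about to change is familiar from offline and static algorithms~\cite{Epp94,Har09}.

We stop shrinking at length $w$. Inside this window we ignore the predicted order and run the two-level algorithm of~\cite{BNS19}, extended to accept new indices in quadratic time. For the converse in Theorem~\ref{thm:equiv}, we announce the switches of a nonblocking network as future updates. An arbitrary entry update is then simulated by closing a few switches.

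\section{Partially Dynamic Algorithms}\label{sec:partial}

We treat insertions and deletions together. Let $E$ be the set of all $m$ edges. Number them $\rho(e)\in[m]$ in the predicted order of insertion, or in the reverse of the predicted order of deletion. Put $E_j=\{e:\rho(e)\le j\}$. For the current edge set $F$, let $f(F)$ be the least number of a missing edge, with $f(E)=m+1$. Then
\[
F=E_{f(F)-1}\cup\Eerr(F),\qquad\text{where }\Eerr(F)=\{e\in F:\rho(e)>f(F)\}.
\]
The sets $F$ that occur form a chain, $f$ is monotone along it, and $|\Eerr(F)|\le\eta$ by definition. Balanced search trees for $F$ and $E\setminus F$ take $O(\log n)$ time per update. They give us $f(F)$ and $|\Eerr(F)|$, and let us list $\Eerr(F)$. We write $d_F$ for distances in $(V,F)$.

\subsection{Upper Bounds}

It suffices to treat approximate APSP, since $u$ reaches $v$ exactly when the estimate is finite. Put
\[
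\Lambda=\lfloor\log_2n\rfloor+1,\qquad h=\lceil\log_2(m+1)\rceil,\qquad L=h\Lambda,\qquad \delta=\frac{\epsilon}{2(L+\Lambda+1)}.
\]
Then $(1+\delta)^{L+\Lambda+1}\le1+\epsilon\le2$. Let the grid $\Gamma$ consist of $0$, $\infty$, and the integers $\lfloor(1+\delta)^k\rfloor\le4nW$ with $k\ge0$. Its size is $K=\tO(1)$. Let $\up(z)$ be the least element of $\Gamma$ that is at least $z$. We have $\up(z)\le(1+\delta)z$ for all integers $0\le z\le2nW$. We apply this inequality only to numbers that are at most twice the length of a simple path.

\paragraph{Preprocessing.}
The first lemma is a weighted version of the preprocessing in~\cite{BFNP24}.

\begin{lemma}\label{lem:table}
There are values $\hat d_j(u,v)\in\Gamma$, non-increasing in $j\in\{0,\dots,m\}$, such that
\[
d_{E_j}(u,v)\le\hat d_j(u,v)\le(1+\delta)^{\Lambda+1}d_{E_j}(u,v).
\]
Call $j$ a \emph{breakpoint} of $(u,v)$ if $\hat d_j(u,v)<\hat d_{j-1}(u,v)$. Each pair has at most $K$ breakpoints. All breakpoints and the values at them can be computed in $\tO(\MinMax(n))$ time.
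\end{lemma}

\begin{proof}
Let $g^0_j(u,v)$ be $0$ if $u=v$, be $\up(\len(u,v))$ if $(u,v)\in E_j$, and be $\infty$ otherwise. Define
\begin{equation}\label{eq:square}
g^{\ell+1}_j(u,v)=\up\Bigl(\min_{x\in V}\bigl(g^\ell_j(u,x)+g^\ell_j(x,v)\bigr)\Bigr).
\end{equation}
By induction, $g^\ell_j(u,v)$ is non-increasing in $j$ and at least $d_{E_j}(u,v)$. It is also at most $(1+\delta)^{\ell+1}\len(P)$ for every simple $uv$-path $P\subseteq E_j$ with at most $2^\ell$ edges. So we can take $\hat d_j=g_j^\Lambda$.

For finite $a\in\Gamma$, let $B^\ell_a[u,v]=\min\{j:g^\ell_j(u,v)\le a\}$. Then
\[
B^{\ell+1}_c[u,v]=\min_{a,b\in\Gamma,\ a+b\le c}\ \min_{x\in V}\ \max\{B^\ell_a[u,x],B^\ell_b[x,v]\}.
\]
Hence $\Lambda K^2$ $(\min,\max)$-products give all matrices $B^\Lambda_c$, and these describe the breakpoints.
\end{proof}

\paragraph{Intervals of Out-of-Order Edges.}
A \emph{dyadic interval} is a set $\{k2^a+1,\dots,(k+1)2^a\}\subseteq[2^h]$. For $e\in\Eerr(F)$, let $I_F(e)$ be the smallest dyadic interval that contains $f(F)$ and $\rho(e)$. Thus $I_F(e)=I$ holds exactly when $e\in F$, the left half of $I$ contains $f(F)$, and the right half contains $\rho(e)$.

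\begin{lemma}\label{lem:count}
For each dyadic interval $I$, at most $\eta$ edges $e$ ever satisfy $I_F(e)=I$. Each does so during one contiguous period.
\end{lemma}

\begin{proof}
Among the sets $F$ that occur and have $f(F)$ in the left half of $I$, let $F^*$ be the largest. It contains every edge in question. These edges have numbers above $f(F^*)$, so they all lie in $\Eerr(F^*)$. For the second claim, note that each of the conditions ``$e\in F$'' and ``$f(F)$ is in the left half of $I$'' holds during a contiguous period.
\end{proof}

Let $P\subseteq F$ be a simple path. If $P$ avoids $\Eerr(F)$, put $\dep_F(P)=0$. Otherwise the intervals $I_F(e)$ of its out-of-order edges are nested, as they all contain $f(F)$. Call the largest one the \emph{top interval} of $P$, and call the edges of $P$ with this interval its \emph{top edges}. The highest-numbered edge of $P$ is a top edge. If the top interval has size $2^a$ and there are $k$ top edges, put
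\[
\dep_F(P)=(a-1)\Lambda+\lfloor\log_2k\rfloor+1 .
\]
This number lies in $((a-1)\Lambda,a\Lambda]$, and so it is at most $L$.

\begin{lemma}\label{lem:depth}
Let $P\subseteq F$ be a simple path.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $\dep_F(P)>0$, then $P=P_1eP_2$ for a top edge $e$ and paths $P_1,P_2$ of smaller depth.
\item If $F\subseteq F'$, then $\dep_{F'}(P)\le\dep_F(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e$ be the $\lceil k/2\rceil$-th top edge along $P$. Each $P_i$ contains at most $k/2$ top edges of $P$. If it contains one, then $a$ is unchanged and $\lfloor\log_2k\rfloor$ drops. Otherwise its depth is at most $(a-1)\Lambda$.

(b) Assume $\dep_{F'}(P)>0$, and let $j$ be the highest edge number on $P$. Then $f(F)\le f(F')<j$, so $f(F')$ lies in the top interval $I$ of $P$ with respect to $F$. If it lies in the left half of $I$, the top interval and the top edges are unchanged. If it lies in the right half, the top interval shrinks.
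\end{proof}

\paragraph{Distance Estimates.}
A pair $(u,v)$ \emph{watches} an edge $e\in\Eerr(F)$ if $I_F(e)$ contains a breakpoint of $(u,v)$. We maintain tables $D_0,\dots,D_L$. The first is $D_0=\hat d_{f(F)-1}$. For $\ell\ge1$, define at each moment
\begin{equation}\label{eq:rec}
Z_\ell(u,v)=\up\Bigl(\min\Bigl\{D_0(u,v),\ \min_{(x,y)}\bigl(D_{\ell-1}(u,x)+\len(x,y)+D_{\ell-1}(y,v)\bigr)\Bigr\}\Bigr),
\end{equation}
where $(x,y)$ ranges over the edges currently watched by $(u,v)$. In the incremental case, $D_\ell(u,v)$ is the minimum of $Z_\ell(u,v)$ over all moments so far. In the decremental case it is the maximum. Every table entry is therefore monotone in time and changes at most $K$ times.

\begin{lemma}\label{lem:correct}
At every moment $D_\ell(u,v)\ge d_F(u,v)$. Moreover, $D_\ell(u,v)\le(1+\delta)^{\Lambda+1+\ell}\len(P)$ for every simple $uv$-path $P\subseteq F$ with $\dep_F(P)\le\ell$.
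\end{lemma}

\begin{proof}
We use induction on $\ell$, for all moments at once. The case $\ell=0$ follows from Lemma~\ref{lem:table}. Let $\ell\ge1$. We first prove both bounds for $Z_\ell$. The lower bound follows from the triangle inequality, because watched edges belong to $F$.

For the upper bound, note that $Z_\ell\le D_0$, which settles paths of depth zero. Otherwise let $I$ be the top interval of $P$, and let $j$ be the highest edge number on $P$. Then $\{f(F),\dots,j\}\subseteq I$. If $I$ contains no breakpoint of $(u,v)$, then
\[
Z_\ell(u,v)\le\hat d_{f(F)-1}(u,v)=\hat d_j(u,v)\le(1+\delta)^{\Lambda+1}\len(P),
\]
since $P\subseteq E_j$. If $I$ contains a breakpoint, then $(u,v)$ watches all top edges of $P$. Split $P$ as in Lemma~\ref{lem:depth}(a). By induction, the term of $e$ in~\eqref{eq:rec} is at most $(1+\delta)^{\Lambda+\ell}\len(P)$. Rounding costs one more factor $1+\delta$.

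Now we pass to $D_\ell$. In the incremental case $D_\ell\le Z_\ell$, and earlier values of $Z_\ell$ are at least $d_F$ because distances only decrease. In the decremental case $D_\ell\ge Z_\ell\ge d_F$. There, $P$ was present at all earlier moments and had depth at most $\ell$ by Lemma~\ref{lem:depth}(b). So all earlier values of $Z_\ell(u,v)$ satisfy the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
(a) A query returns $D_L(u,v)$. By Lemma~\ref{lem:correct} this is a $(1+\epsilon)$-approximation. Initially $\Eerr(F)$ is empty and all tables equal $D_0$.

Store the at most $n^2K$ breakpoints, each with its pair, in a sorted array. For every pair and every $\ell\ge1$, keep the terms of the inner minimum in~\eqref{eq:rec} in a heap. For every table entry, keep a list of the heap items whose keys depend on it.

After an update we recompute $\Eerr(F)$ and its intervals from scratch, in $\tO(\eta)$ time. When an edge acquires an interval $I$, we scan the breakpoints in $I$. For each one, we insert an item for this edge into the $L$ heaps of the corresponding pair. We delete these items when the edge loses the interval. Next we update $D_0$ by scanning the breakpoints that $f(F)-1$ has crossed. Finally, for $\ell=1,\dots,L$ in order, we refresh the keys that depend on changed entries of $D_{\ell-1}$. We then reevaluate $D_\ell(u,v)$ for the pairs whose heap or whose entry of $D_0$ has changed.

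A breakpoint lies in $h+1$ dyadic intervals. By Lemma~\ref{lem:count}, at most $n^2K(h+1)\eta L$ heap items are ever created. A key depends on two table entries, so it changes at most $2K$ times. The total time is $\tO(m\eta+n^2\eta)=\tO(n^2\eta)$.

If $|\Eerr(F)|$ ever exceeds $n$, we have spent $\tO(n^3)$ time so far, and we abandon the prediction. From then on we maintain~\eqref{eq:square} with $F$ in place of $E_j$, using heaps in the same way. Its entries are monotone and there are $\Lambda n^3$ heap items, so this takes $\tO(n^3)$ time.

(b) An update modifies the two search trees and is added to a list of pending updates. A query can be answered directly by the method of~\cite{BFNP24}. Form a graph on $u$, $v$ and the endpoints of $\Eerr(F)$. It has the edges of $\Eerr(F)$, and an edge of length $\hat d_{f(F)-1}(x,y)$ for every pair $x,y$ of its vertices. Its distances are at least those in $F$. Cutting a shortest $uv$-path at its out-of-order edges shows that they are larger by a factor of at most $1+\epsilon$. The graph has $O(\bar\eta)$ vertices, so Dijkstra's algorithm gives the answer in $\tO(\bar\eta^2)$ time.

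On each query we alternate single steps of this method with single steps of algorithm~(a), which works through the pending updates from where it last stopped. We answer as soon as the direct method finishes or algorithm~(a) has no work left. A query takes $\tO(\bar\eta^2)$ time. Its time is also $O(1)$ plus a constant times the work that algorithm~(a) does during it. Summing either bound over all queries proves the claim.
\end{proof}

\subsection{Lower Bounds}

In the OuMv problem, we preprocess a Boolean matrix $M$ of order $n'$. We then receive $n'$ pairs of vectors $(u,v)$ one by one, and must report the Boolean product $u^\top Mv$ for each. Under the OMv Hypothesis, no algorithm with polynomial preprocessing and error probability at most $1/3$ does this in truly subcubic total time~\cite{HKNS15}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that such an algorithm exists. We may assume that $\varepsilon<\alpha$ and that $n$ is large. Put $N=\lfloor\eta/8\rfloor$ and $t=\lfloor n/(4N)\rfloor\le n/12$. By Behrend's theorem~\cite{Beh46}, there is a set $S\subseteq[n/12]$ of size $n^{1-o(1)}$ in which $s+s'=2s''$ implies $s=s'=s''$. Choose $R=\min\{\lfloor q\rfloor,t|S|\}$ distinct pairs $(g,s)\in[t]\times S$, order them, and call them \emph{rounds}. Then
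\[
RN^2\ge\min\{q\eta^2,n^2\eta\}/n^{o(1)}.
\]
We first show how to compute $R$ online products $u^\top Mv$ for an $N\times N$ matrix $M$.

\paragraph{The Graph.}
For each $g\in[t]$, take vertex sets $B_g$ and $C_g$ of size $N$, with edges from $B_g$ to $C_g$ given by $M$. Add vertices $a_i$ and $d_i$ for $1\le i\le n/4$. There are at most $n$ vertices. Round $(g,s)$ owns the $N$ edges from $a_{g+s}$ to $B_g$ and the $N$ edges from $C_g$ to $d_{g+2s}$. Different rounds own different edges.

Even when all edges are present, a path from $a_{g+s}$ to $d_{g+2s}$ must pass through $B_g$ and $C_g$. Indeed, if it passes through $B_{g'}$ and $C_{g'}$, then $g+s=g'+s'$ and $g+2s=g'+2s''$ for some $s',s''\in S$. Subtracting gives $s+s'=2s''$. Hence $s'=s$ and $g'=g$.

\paragraph{The Updates.}
In the incremental case, the prediction lists the edges of the copies of $M$, followed by the edges of each round in turn. We insert the copies of $M$ during preprocessing. Given $(u,v)$ in round $(g,s)$, we insert those edges of the round that correspond to ones of $u$ and $v$. Now $a_{g+s}$ reaches $d_{g+2s}$ if and only if $u^\top Mv=1$. We ask this query and then insert the remaining edges of the round.

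In the decremental case, the prediction lists the rounds first. In each round we delete the edges that correspond to zeros, ask the query, and delete the rest. In both cases edges are permuted only within a round, so $\eta_\infty\le2N\le\eta$. Thus the $R$ products take $O(RN^2/n^{\varepsilon/2})$ time after polynomial preprocessing.

\paragraph{Solving OuMv.}
Take an OuMv instance of order $n'=NR$. Cut its matrix into $R^2$ blocks of order $N$, and its queries into $N$ groups of $R$ consecutive ones. During preprocessing, prepare one data structure for each block and each group. The answer to a query is the OR of the answers for the blocks. The total time is
\[
O\bigl(R^2\cdot N\cdot RN^2/n^{\varepsilon/2}\bigr)=O\bigl(n'^3/n^{\varepsilon/2}\bigr).
\]
This is truly subcubic, and the preprocessing is polynomial, because $n'=n^{\Theta(1)}$. For a randomized algorithm, take majorities over $O(\log n)$ independent copies.
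\end{proof}

The term $\MinMax(n)$ is also necessary when there are $n^2$ queries, even with perfect predictions. Represent two matrices by a three-layer graph, and insert its edges in the order of their entries. Then $O(\log n)$ runs with $n^2$ queries each find all entries of the $(\min,\max)$-product by simultaneous binary search.

\section{Dynamic Matrix Inverse with Predictions}\label{sec:matrix}

Theorem~\ref{thm:fully} rests on the following data structure.

\begin{theorem}\label{thm:matrix}
For every $1\le w\le n/2$ there is a randomized data structure for a matrix $M\in\F^{n\times n}$ and a queue of pairs of vectors, which must always have at least $n$ entries. It supports these operations.
\begin{itemize}
\item \textsc{Initialize}, with a queue of $O(n)$ pairs, takes $\hO(n^\omega)$ time.
\item \textsc{Append}$(u,v)$ adds a pair at the end of the queue in $O(n)$ time.
\item \textsc{Perform}$(\eta,\delta)$, with $\delta\in\{0,1\}$, removes the pair $(u,v)$ at position $\eta$. It reports $v^\top M^{-1}u$ if $M$ is invertible. It then adds $\delta uv^\top$ to $M$ and reports the new rank and determinant. The worst-case time is $\hO(n^{\omega-1}+w^\mu)$ if $\eta\le w$, and $\hO(n^{\omega-1}+\min\{\eta,n\}^2)$ otherwise.
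\end{itemize}
In the \emph{row version}, \textsc{Perform} reports $v^\top M^{-1}$ along with $v^\top M^{-1}u$. Its time is $\hO(n^{\omega-1}+nw^\gamma)$ if $\eta\le w$, and $\hO(n^{\omega-1}+n\min\{\eta,n\})$ otherwise.
\end{theorem}

We ignore the rounding of lengths such as $r/2$ or $w^t$ to positive integers.

\subsection{Reducing Rank-1 Updates to Pivoting Steps}

Let $C$ be a matrix with rows indexed by $X$ and columns indexed by a disjoint union $X\cup Y$. We write $\nu=|Y|$. We will have $\nu=n$ in the row version and $\nu=0$ otherwise. For a diagonal $X\times X$ matrix $D$ such that $I+C_{X,X}D$ is invertible, define
\[
\Phi(C,D)=(I+C_{X,X}D)^{-1}C .
\]
The next lemma collects forms of the Woodbury identity. A star stands for all columns, and $D_S$ abbreviates $D_{S,S}$.

\begin{lemma}\label{lem:phi}
Let $\Phi=\Phi(C,D)$, and let $S\subseteq X$ contain the support of $D$.
\begin{enumerate}[label=(\alph*),noitemsep]
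\item $\Phi=C-C_{X,S}\,G\,C_{S,*}$, where $G=D_S(I+C_{S,S}D_S)^{-1}$.
\item $\Phi=C-\Phi_{X,S}D_SC_{S,*}=C-C_{X,S}D_S\Phi_{S,*}$.
\item $\Phi(\Phi,D')=\Phi(C,D+D')$ whenever either side is defined.
\item If $C=V^\top M^{-1}[\,U\mid I\,]$, then $\Phi=V^\top(M+UDV^\top)^{-1}[\,U\mid I\,]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second form in (b) restates $(I+C_{X,X}D)\Phi=C$. The matrix $I+C_{X,X}D$ is block triangular with diagonal blocks $I+C_{S,S}D_S$ and $I$. So the rows in $S$ give $D_S\Phi_{S,*}=GC_{S,*}$, and substituting this proves (a). From (a) we get $\Phi_{X,S}D_S=C_{X,S}(D_S-GC_{S,S}D_S)=C_{X,S}G$, which proves the first form in (b).

Part (c) follows from $I+C_{X,X}(D+D')=(I+C_{X,X}D)(I+\Phi_{X,X}D')$. For (d), we have $\det(M+UDV^\top)=\det M\cdot\det(I+C_{X,X}D)\ne0$ and $(I+C_{X,X}D)V^\top=V^\top M^{-1}(M+UDV^\top)$.
\end{proof}

By (a), adding or removing indices outside the support of $D$ does not affect the other entries of~$\Phi$.

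\paragraph{Pivoting Instances.}
An \emph{instance with lifetime $r$} starts with a matrix $C$ as above and with $D=0$. It receives at most $r$ \emph{steps}, each of which proceeds as follows.
\begin{enumerate}[noitemsep]
\item The step names an index $x\notin Y$. If $x\notin X$, the step is \emph{fresh}. It then supplies a new row and column of $C$, and $x$ joins $X$ with $D[x,x]=0$.
\item The algorithm outputs the entries of $\Phi(C,D)$ in row $x$ and columns $\{x\}\cup Y$.
\item It receives a coefficient $\delta\in\F$ and adds it to $D[x,x]$. We are promised that $\Phi(C,D)$ remains defined.
\end{enumerate}

Let $D_\tau$ be the diagonal matrix after step $\tau$, and let $H$ be a set of indices present at that time. The \emph{subinstance $(\tau,H)$} starts with the rows $H$ and columns $H\cup Y$ of $\Phi(C,D_\tau)$, and receives the steps after $\tau$. When a step is fresh for the subinstance, its row and column are taken from $\Phi(C,D_\tau)$. By Lemma~\ref{lem:phi}(a) and~(c), the subinstance has the same outputs as the instance.

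\paragraph{Workers.}
We obtain worst-case bounds by global rebuilding~\cite{Ove83}, in a form that allows steps of different costs. A \emph{worker with lifetime $r$}, started after step $\tau$, performs a setup and then processes steps $\tau+1,\dots,\tau+r$. We start a worker every $r/2$ steps. Its setup may read the past steps. It may also read data that the previous worker holds after step $\tau$ and does not overwrite.

\begin{lemma}\label{lem:workers}
Suppose that a setup takes time at most $T$. Suppose also that a worker processes step $i$ in time at most $b_i$, where $b_i$ is known when the step arrives. Then, after the setup of the first worker, every step $i$ can be answered in worst-case time $O(b_i+T/r)$.
\end{lemma}

\begin{proof}
The first worker answers the first $r$ steps. Every later worker runs in the background during its first $r/2$ steps, and answers the remaining $r/2$. While it is in the background, we give it $b_i+2T/r$ time after step $i$. Its backlog is at most $T$ at the start. Each step either clears the backlog or reduces it by at least $2T/r$. So it has caught up when it takes over, which is also when the next worker starts. At most two workers are alive at any time.
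\end{proof}

\subsection{Pivoting in an Arbitrary Order}

\begin{lemma}\label{lem:explicit}
An instance with lifetime $r$ and initially empty $X$ can be handled in $O(r(r+\nu))$ time per step.
\end{lemma}

\begin{proof}
We have $|X|\le r$, and we store $C$ and $\Phi$ explicitly. For a fresh index, compute its column on the old rows by the first form in Lemma~\ref{lem:phi}(b). Then compute its row by the second form. A change of one entry of $D$ is a rank-1 change of $\Phi$, by parts (a) and~(c).
\end{proof}

Without fresh steps, the next lemma restates the algorithms of Sankowski~\cite{San04} and of van den Brand, Nanongkai, and Saranurak~\cite{BNS19}. We give a proof because we need fresh steps too.

\begin{lemma}\label{lem:bottom}
Consider an instance with lifetime $w\le n$ and $O(w)$ initial indices. After $O(w(w+\nu))$ initialization time, it can be handled with the following worst-case bounds.
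\begin{enumerate}[label=(\alph*),noitemsep]
\item If $\nu=0$, a fresh step takes $\hO(w^2)$ time and any other step takes $\hO(w^\mu)$ time.
\item If $\nu=n$, a fresh step takes $\hO(nw)$ time and any other step takes $\hO(nw^\gamma)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\le t$ attain the minimum that defines $\mu$. Use workers with lifetime $r=w^t$ in case (a) and $r=w^\gamma$ in case (b). The worker started at $\tau$ stores the whole matrix $C'=\Phi(C,D_\tau)$. For the first worker this is $C$. A later worker computes it from the matrix of its predecessor by Lemma~\ref{lem:phi}(a) and~(c). The two diagonal matrices differ in at most $r$ places, so the setup takes $\hO(\MM(w,r,w+\nu))$ time. On a fresh step, the worker extends $C'$ by Lemma~\ref{lem:phi}(b) in $O(w(w+\nu))$ time. Entries of $C'$ are never overwritten.

(b) The worker runs Lemma~\ref{lem:explicit} on the subinstance $(\tau,\emptyset)$, reading the rows and columns it needs from $C'$. Since $\MM(w,r,w+n)=\hO((n/w)w^{1+2\gamma})$, Lemma~\ref{lem:workers} gives time $\hO(rn+nw^{2\gamma}/r)=\hO(nw^\gamma)$ for a step that is not fresh.

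(a) The worker handles the subinstance $(\tau,X)$, whose matrix is $C'$, by means of inner workers with lifetime $w^s$. Consider an inner worker started at $\sigma$. Let $S$ be the set of indices named in steps $\tau+1,\dots,\sigma$, so that $|S|\le w^t$. Put $D'=D_\sigma-D_\tau$ and $\Psi=\Phi(C',D')$. The inner worker stores only the columns $\Psi_{X,S}$. By Lemma~\ref{lem:phi}(b),
\begin{equation}\label{eq:entry}
\Psi=C'-\Psi_{X,S}D'_SC'_{S,*},
\end{equation}
so any entry of $\Psi$ can be computed in $O(w^t)$ time. When a fresh index joins $X$, the second form in Lemma~\ref{lem:phi}(b) gives its row of $\Psi_{X,S}$ in $O(w^{2t})$ time. The inner worker runs Lemma~\ref{lem:explicit} on the subinstance $(\sigma,\emptyset)$. A step needs $O(w^s)$ entries of $\Psi$, and so takes $O(w^{s+t})$ time.

The first inner worker has $S=\emptyset$ and needs no setup. To set up the successor of an inner worker, let $S'$ be the set of at most $w^s$ indices named since $\sigma$. Compute $\Psi_{X,S'}$ from~\eqref{eq:entry}. By Lemma~\ref{lem:phi}(a) and~(c), the successor must store
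\[
\Psi_{X,S\cup S'}-\Psi_{X,S'}\,G'\,\Psi_{S',S\cup S'},
\]
where $G'$ is obtained by inverting a matrix of order $|S'|$. All of this takes $\hO(w^{\omega(1,s,t)})$ time. Applying Lemma~\ref{lem:workers} twice, a step that is not fresh takes
\[
\hO\bigl(w^{s+t}+w^{\omega(1,s,t)-s}+w^{\omega(1,1,t)-t}\bigr)=\hO(w^\mu)
\]
time. A fresh step takes $O(w^2)$ more, and $\mu\le2$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
We turn each operation into a constant number of steps on an invertible matrix. We then pass these steps through a hierarchy of shrinking instances.

\paragraph{Rank and Determinant.}
We use a variant of Sankowski's padding~\cite{San07}. Choose uniformly random \emph{padding pairs} $a_j,b_j\in\F^n$ for $j\in[n+1]$. The matrix $M+\sum_{j\le k}a_jb_j^\top$ is singular if $k<n-\rank M$. Otherwise its determinant is a nonzero polynomial of degree at most $2n$ in the random entries. By the Schwartz--Zippel lemma and a union bound, we may assume that it is invertible for every $M$ that occurs and every $k\ge n-\rank M$.

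We work with $\widetilde M=M+\sum_{j\le k}a_jb_j^\top$, where $k=n-\rank M$ between operations. The indices are the queue entries and the padding pairs. A step on a pair $(u,v)$ outputs $\phi=v^\top\widetilde M^{-1}u$, and also $v^\top\widetilde M^{-1}$ in the row version. It then adds $\delta uv^\top$ to $\widetilde M$. This multiplies $\det\widetilde M$ by $1+\delta\phi$, so we always know $\det\widetilde M$. We implement \textsc{Perform}$(\eta,\delta)$ with at most five steps.
\begin{enumerate}[noitemsep]
\item Make a step on the queue entry with coefficient $0$. If $k=0$, report its output.
\item Make a step on padding pair $k+1$ with coefficient $1$, and increase $k$.
\item Make a step on the queue entry with coefficient $\delta$, and remove the entry from the queue.
\item Repeat twice: if $k\ge1$, make a step on padding pair $k$. If $1-\phi\ne0$, use coefficient $-1$ and decrease $k$. Otherwise use coefficient $0$.
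\end{enumerate}
The rank of $M$ changes by at most one. So $\widetilde M$ stays invertible, and $k=n-\rank M$ again at the end. The determinant of $M$ is $\det\widetilde M$ if $k=0$, and zero otherwise.

\paragraph{Windows.}
Define the \emph{error} of a step to be the queue position of its pair, or $1$ for a padding pair. For $r\le n/2$, let $H_r(\tau)$ consist of the first $2r$ queue entries and the padding pairs $j$ with $|j-k|\le r$, both taken after step $\tau$. After each step we record $k$ and the identifiers of the first $n$ queue entries. This takes $O(n)$ time and lets delayed workers look up old windows.

If one of the steps $\tau+1,\dots,\tau+r$ has error at most $r$, then its index lies in $H_r(\tau)$. For a padding pair this holds because $k$ changes by at most one per step. For a queue entry, note that at most $r$ of the first $2r$ entries have been removed. The remaining ones fill at least the first $r$ positions.

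\paragraph{The Hierarchy.}
Fix $\xi>0$, and choose lifetimes $n/2=r_0\ge r_1\ge\dots\ge r_h=w$ with $r_\ell/r_{\ell+1}\le n^\xi$ and $h=O(1/\xi)$.

The step sequence is served by level-$0$ workers with lifetime $r_0$. Such a worker, started at $\tau$, obtains the matrix $\widetilde M_\tau$ of that time from its predecessor's by one matrix product. It inverts $\widetilde M_\tau$ and computes $C=V^\top\widetilde M_\tau^{-1}[\,U\mid I\,]$, where the columns of $U$ and $V$ are the pairs in $H_{r_0}(\tau)$. The block $I$ is present only in the row version. This setup takes $\hO(n^\omega)$ time. By Lemma~\ref{lem:phi}(d), the instance with matrix $C$ has the required outputs. For a fresh pair, the new row and column of $C$ take $O(n^2)$ time.

For $\ell<h$, a level-$\ell$ instance is served by workers with lifetime $r_{\ell+1}$. The one started at $\tau$ runs the subinstance $(\tau,H_{r_{\ell+1}}(\tau)\cap X)$, which we call a level-$(\ell+1)$ instance. A level-$\ell$ instance has $O(r_\ell)$ indices throughout. The setup computes the matrix $G$ of Lemma~\ref{lem:phi}(a) and the matrix of the subinstance, in $\hO(r_\ell^{\omega-1}(r_\ell+\nu))$ time. For a step that is fresh for the subinstance, the worker computes the new row and column from $G$ in $O(r_\ell(r_\ell+\nu))$ time.

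Level-$h$ instances are handled by Lemma~\ref{lem:bottom}. Initializing the structure for an instance only copies submatrices, since $D=0$. So this cost is covered by the setup of the worker that owns the instance.

\paragraph{Running Time.}
We claim that a step with error $\eta\le r_\ell$ has its index in the initial index set of every level-$\ell$ instance that processes it. The index lies in the relevant window $H_{r_\ell}(\tau)$, as shown above. For $\ell\ge1$ it also belongs to the parent instance, by induction. This proves the claim.

In particular, a step with $\eta\le w$ is not fresh at any of the levels $0,\dots,h$. Now let $\eta>w$, and put $\bar\eta=\min\{\eta,n\}$. If the step is fresh at level $0$, then $\bar\eta>n/2$. If it is fresh at level $\ell+1$, then $r_\ell\le n^\xi\bar\eta$. Also $w\le\bar\eta$. So all work for fresh steps, including that in Lemma~\ref{lem:bottom}, is $\hO(n^{2\xi}\bar\eta(\bar\eta+\nu))$.

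Finally, apply Lemma~\ref{lem:workers} at each of the constantly many levels, with bounds $b_i$ determined by the error of the step. The setups contribute $\hO(n^\omega/r_0)$ per step at level $0$, and
\[
\hO\bigl(r_\ell^{\omega-1}(r_\ell+\nu)/r_{\ell+1}\bigr)=\hO(n^{\omega-1+\xi})
\]
at level $\ell+1$. Lemma~\ref{lem:bottom} contributes $\hO(w^\mu)$ or $\hO(nw^\gamma)$. Since $\xi$ is arbitrary, the stated bounds follow.
\end{proof}

\subsection{Equivalence with Entry Updates}

We need the following classical construction of Clos~\cite{Clo53}.

\begin{lemma}\label{lem:clos}
For constant $h$ and every $b$, there is an acyclic network with $b^h$ inputs, $b^h$ outputs, $O(b^{h+1})$ vertices and edges, and constant depth, that supports the following requests online. Given an unused input and an unused output, we find in $O(b)$ time a path between them that is vertex-disjoint from all earlier paths.
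\end{lemma}

\begin{proof}
For $h=1$, take a complete bipartite graph. Otherwise divide the inputs and the outputs into groups of $b$, and take $2b-1$ copies of the network for $h-1$. Join each input in group $g$ to input $g$ of every copy, and treat the outputs symmetrically. At most $2b-2$ earlier paths touch the two groups of a request. Choose a copy that none of them uses, and recurse in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
(i)$\Rightarrow$(ii). Use the hierarchy from the proof of Theorem~\ref{thm:matrix}. We may assume $w=n^{\Omega(1)}$, since smaller values do not improve the bound. No step is fresh, so we can replace Lemma~\ref{lem:bottom} by the algorithm in~(i). We run it on the matrix
$\left(\begin{smallmatrix}I&C\\-D&I\end{smallmatrix}\right)$,
which has order $O(w)$ and determinant $\det(I+CD)$. Adding $1$ to $D[x,x]$ multiplies this determinant by $1+\Phi(C,D)[x,x]$. So a step takes three entry updates: add $1$, undo this, and add $\delta$. The preprocessing adds $\hO(w^{c+1})$ to the setup of workers whose lifetime is at least $w$. This is $\hO(w^c)$ per step.

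(ii)$\Rightarrow$(i). Let $M$ have order $N$. We describe a worker that handles $N$ entry updates. It obtains its starting matrix from that of its predecessor and the updates in between.

The \emph{terminals} are $1,\dots,N$ and $2N$ new vertices $p_1,\dots,p_N,q_1,\dots,q_N$. Take the network of Lemma~\ref{lem:clos} with $b=\lceil(3N)^{1/h}\rceil$, and identify each terminal with one input and one output. Give all network edges weight $1$. For each $\tau\in[N]$, add $O(\log N)$ parallel \emph{value edges} from $p_\tau$ to $q_\tau$, with weights $1,2,4,\dots$, so that every element of $\F$ is a sum of some of these weights.

Pad the graph with isolated vertices until the number $n$ of vertices is at least twice the number of edges. Then $n=O(N^{1+1/h})$. Start the algorithm in~(ii), with $w=n/2$, on the block diagonal matrix $\operatorname{diag}(M,I)$ of order $n$. For each edge $(x,y)$ of weight $\lambda$, put the rank-1 update $-\lambda e_xe_y^\top$ in the queue. Performing it \emph{activates} the edge. Behind these updates we keep the queue filled with zero updates. Every edge can then be activated with error at most $n/2$.

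For $i\in[N]$, let $\mathrm{out}(i)=\mathrm{in}(i)=i$ initially. Suppose that the $\tau$-th update adds $\delta$ to $M[i,j]$. We activate a network path from $\mathrm{out}(i)$ to $p_\tau$, a network path from $q_\tau$ to $\mathrm{in}(j)$, and value edges from $p_\tau$ to $q_\tau$ of total weight $-\delta$. Then we set $\mathrm{out}(i)=p_\tau$ and $\mathrm{in}(j)=q_\tau$. Each terminal is used at most once as an input and at most once as an output, so the paths exist.

The active network edges form one directed path out of each $i\in[N]$ and one directed path into each $j\in[N]$. These paths are disjoint outside $[N]$. Value edges lead from paths of the first kind to paths of the second kind. Let $A$ be the weighted adjacency matrix of the active edges, in blocks according to $[N]$ and its complement. Then $A_{22}$ is nilpotent, and the determinant reported by the algorithm is
\[
\det\bigl(\operatorname{diag}(M,I)-A\bigr)=\det\bigl(M-A_{11}-A_{12}(I-A_{22})^{-1}A_{21}\bigr).
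\]
Entry $(i,j)$ of $A_{11}+A_{12}(I-A_{22})^{-1}A_{21}$ is the sum, over active $ij$-paths with interior outside $[N]$, of the product of their weights. Each such path uses exactly one value edge. Each active value edge lies on exactly one such path, whose endpoints are the row and column of its update. So the matrix on the right is $M$ with all updates so far applied.

The setup takes $\hO(n^{c+1})$ time, and an entry update takes $O(\log N)$ operations of time $\hO(n^c)$ each. Lemma~\ref{lem:workers} gives worst-case update time $\hO(N^{c+(c+1)/h})$. Taking $h$ large proves~(i).
\end{proof}

\section{Fully Dynamic Graph Algorithms with Predictions}

We now derive Theorem~\ref{thm:fully} from Theorem~\ref{thm:matrix}, using the known reductions that also appear in~\cite{BFNP24}. Fix an independent uniformly random element of $\F$ for every possible edge. Let $A$ be the adjacency matrix of the current graph with these elements in place of ones. For an undirected graph, let $T$ be the corresponding skew-symmetric matrix.

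\begin{lemma}[\cite{San04,BNS19,Lov79}]\label{lem:red}
The following hold with high probability. The matrix $I-A$ is invertible, and $(I-A)^{-1}[s,t]\ne0$ if and only if $s$ reaches $t$. The graph is acyclic if and only if $\det(I-A)=1$. The rank of $T$ is twice the maximum matching size.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fully}]
An update centered at $v$ adds one vector to row $v$ and one vector to column $v$ of $A$ or $T$. Both vectors are known when the update is announced. Below, each vertex update becomes a constant number of queue entries. Some of these are \emph{queries}, which we perform with $\delta=0$.

Choose a large constant $\kappa$. Add zero pairs so that each vertex update has exactly $\kappa$ entries, and pad the matrix with an identity block to order $\kappa n$. An update with error $\eta_i$ then uses positions at most $\kappa\eta_i$. We apply Theorem~\ref{thm:matrix} with tolerance $\kappa w$.

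\paragraph{Triangle Detection.}
Let $A_0$ be the $0/1$ adjacency matrix. Use the $4\times4$ block matrix with $I$ on the diagonal and $-A_0$ directly above it. The top right block of its inverse is $A_0^3$, and $A_0^3[v,v]$ counts the triangles through $v$. An update centered at $v$ affects only these triangles. So a query, six rank-1 updates and another query give the change in the number of triangles. The initial number is $\operatorname{tr}(A_0^3)/3$.

\paragraph{Cycle Detection and $st$-Reachability.}
Use the matrix $I-A$ and Lemma~\ref{lem:red}. After each update, read the determinant or query the pair $(e_t,e_s)$.

\paragraph{Maximum Matching Size and Disjoint $st$-Paths.}
For matching, read the rank of $T$. For disjoint paths, use the standard bipartite graph. It has an edge $v_{\mathrm{out}}v_{\mathrm{in}}$ for each $v\notin\{s,t\}$, and an edge $u_{\mathrm{out}}v_{\mathrm{in}}$ for each edge $(u,v)$ that avoids $s$ and $t$. An edge $(s,v)$ gives $v_{\mathrm{in}}$ a private neighbor, and an edge $(v,t)$ gives $v_{\mathrm{out}}$ one. The maximum matching size is $n-2$ plus the maximum number of internally disjoint $st$-paths, not counting a direct edge. An update centered at $v\notin\{s,t\}$ becomes two vertex updates in this graph.

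\paragraph{Single-Source Reachability and Strong Connectivity.}
Use the row version on $I-A$, and query the pair $(0,e_s)$ after each update. This returns row $s$ of the inverse. For strong connectivity, do the same on the reversed graph and check that neither row contains a zero.
\end{proof}

\end{document}
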